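\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\def\Cox{\hfill$\Box$}
\def\St{{\cal S}}
\def\Ran{{\cal R}}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\Z{{\bf Z}}
\def\ptil{{\tilde{\pi}}}
\def\one{{\bf 1}}

\begin{document}

\begin{titlepage}
\begin{center}
{\large \bf A ONE-STEP COMPARISON OF QUENCHED AND ANNEALED TRAPS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vfill

\noindent{\bf ABSTRACT:}

\noindent Pemantle and Volkov proved that a Markov chain with bounded
Greens function $g$ is caught almost surely by a fixed random field of
traps if and only if it is caught almost surely when the field is
resampled at every step. We give a short proof, based on a one-step
inequality that holds for every chain. It shows that fixed traps of
density $q(x)$ are at least as likely to catch the chain as resampled
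traps of density $q(x)/g(x,x)$. We also shorten the proof of their
criterion for trapping, and extend the equivalence, in rescaled form,
to all transient chains.

\vfill
\end{titlepage}

\section{Introduction and statement of results}

Let $X_0,X_1,\ldots$ be a Markov chain on a countable set $\St$, and
fix $q:\St\to[0,1)$. Form a random set $T$ by including each site $x$
independently with probability $q(x)$, and let $T_0,T_1,\ldots$ be
independent copies of $T$. All of these sets are independent of the
chain. We write $\P_x$ for the joint law of the chain and the sets
when $X_0=x$.

\medskip
\noindent{\bf Quenched problem.} The traps occupy $T$ at all times.
The chain is caught with probability
$$\pi_q(x)=\P_x(X_n\in T \mbox{ for some } n\geq 0).$$

\noindent{\bf Annealed problem.} At time $n$ the traps occupy $T_n$.
The chain is caught with probability
$$\ptil_q(x)=\P_x(X_n\in T_n \mbox{ for some } n\geq 0).$$

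Either field is called {\em trapping} if the corresponding probability
equals 1 for every $x$. Let $\Ran=\{X_n:n\geq0\}$ be the set of
visited sites. Conditioning on the path gives
\begin{equation}\label{products}
1-\pi_q(x)=\E_x\prod_{y\in\Ran}(1-q(y)),\qquad
1-\ptil_q(x)=\E_x\prod_{n\geq0}(1-q(X_n)).
\end{equation}
For numbers $a_n\in[0,1)$, the product $\prod(1-a_n)$ vanishes exactly
when $\sum a_n$ diverges. Therefore
\begin{equation}\label{diverge}
\ptil_q(x)=1 \quad\Longleftrightarrow\quad
\sum_{n\geq0}q(X_n)=\infty\quad \P_x\mbox{-almost surely}.
\end{equation}

Define the Greens function and the escape probability by
$$g(x,y)=\sum_{n\geq0}\P_x(X_n=y),\qquad
e(x)=\P_x(X_n\neq x\mbox{ for all }n\geq1).$$
The number of visits to the starting point is geometric, so
$e(x)=1/g(x,x)$, where $1/\infty=0$. Our first result compares the
quenched field with two annealed fields, one of which has the reduced
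density $eq:x\mapsto e(x)q(x)$.

\begin{thm}\label{th1}
For every chain and every $x\in\St$,
\begin{equation}\label{sandwich}
\ptil_{eq}(x)\leq\pi_q(x)\leq\ptil_q(x).
\end{equation}
If there is a constant $K$ with $g(y,y)\leq K$ for all $y$, then
$\pi_q(x)=1$ if and only if $\ptil_q(x)=1$. In particular, one field
is then trapping exactly when the other is.
\end{thm}

\noindent{\em Remarks:}

1. The equivalence is the main theorem of Pemantle and Volkov
\cite[Theorem~1.1]{PV}, who also noted the upper bound
in~(\ref{sandwich}) and the facts (\ref{products}) and~(\ref{diverge}).
Den Hollander, Menshikov and Volkov \cite{HMV} had obtained the
equivalence, under a further hypothesis, for centered random walks of
finite variance on $\Z^d$, $d\geq3$. I have not found the lower bound
in~(\ref{sandwich}) in the literature.

2. The only earlier proof of the general theorem known to me is the
one in \cite{PV}. It stops the chain when the sum of $q$ over distinct
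visited sites reaches a level $M$. It then counts all visits, past and
future, to the sites found by that time, bounds the expected
$q$-weighted count by a site-by-site decomposition, and lets
$M\to\infty$. The proof below needs no truncation and no estimate of
occupation times. It asks only whether the chain returns to its
starting point.

3. Splitting according to whether a return occurs is the classical
last-exit device, used to compute the equilibrium measure of a fixed
set (see Spitzer \cite{Sp}). Here it is applied to the random set $T$.
The iteration that follows it is the usual discrete Feynman--Kac
argument.

\medskip
The second result of \cite{PV} describes the annealed fields that fail
to trap. It uses the following notion.

\begin{defn}
A set $A\subseteq\St$ is {\em transient for $x_0$} if
$\P_{x_0}(\Ran\cap A=\emptyset)>0$.
\end{defn}

\begin{thm}\label{th2}
For every chain, if $\ptil_q(x_0)<1$, then
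$A=\{x:\ptil_q(x)>\ptil_q(x_0)\}$ is transient for $x_0$, and
$$\sum_{x\notin A}g(x_0,x)q(x)\leq
\frac{\ptil_q(x_0)}{1-\ptil_q(x_0)},$$
with the convention $\infty\cdot0=0$.
\end{thm}

This is \cite[Theorem~1.2]{PV} with an explicit set and an explicit
bound. The idea of taking $A$ from a level set of $\ptil_q$ comes from
that paper. Using the level $\ptil_q(x_0)$ avoids its appeal to
martingale convergence and its removal of a finite exceptional set.
For related criteria for Schr\"odinger operators, see Batty \cite{Ba}
and Grigor'yan and Hansen \cite{GH}.

Section~2 contains the two proofs, which are independent of each
other. Section~3 combines the theorems to treat transient chains with
no bound on $g(x,x)$.

\section{Proofs of Theorems \ref{th1} and \ref{th2}}

\noindent{\sc Proof of Theorem}~\ref{th1}:
The upper bound in~(\ref{sandwich}) holds because the second product
in~(\ref{products}) contains every factor of the first. For the lower
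bound, put $u=1-\pi_q$, start the chain at $x$, and let
$$V=\{X_n\notin T\mbox{ for all }n\geq1\},\qquad
B=\{X_n=x\mbox{ for some }n\geq1\}.$$
Then $u(x)\leq\P_x(V)=\E_x u(X_1)$. On $V\cap B$ the chain returns to
$x$ and avoids $T$ from then on. Since $T$ is independent of the
chain, the strong Markov property gives
$\P_x(V\cap B)\leq\P_x(B)u(x)\leq\P_x(B)\P_x(V)$. Hence
\begin{equation}\label{escape}
\P_x(V\setminus B)\geq e(x)\P_x(V).
\end{equation}
The event $V\setminus B$ depends only on the path and on
$T\setminus\{x\}$, so it is independent of $\{x\in T\}$. Therefore
\begin{align}
u(x)&=\P_x(V)-\P_x(V,\ x\in T)\nonumber\\
&\leq\P_x(V)-q(x)\P_x(V\setminus B)
\;\leq\;\bigl(1-e(x)q(x)\bigr)\,\E_x u(X_1).\label{step}
\end{align}
This holds for every $x$, so it may be iterated:
\begin{equation}\label{iterate}
u(x)\leq\E_x\Bigl[u(X_n)\prod_{i=0}^{n-1}
\bigl(1-e(X_i)q(X_i)\bigr)\Bigr].
\end{equation}
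Bounding $u(X_n)$ by 1 and letting $n\to\infty$ gives
$u(x)\leq1-\ptil_{eq}(x)$, which proves~(\ref{sandwich}).

If $g(y,y)\leq K$ for all $y$, then $q/K\leq eq\leq q$.
By~(\ref{diverge}), the two outer terms of~(\ref{sandwich}) are then
either both equal to 1 or both less than 1, and the equivalence
follows. \Cox

\medskip
\noindent{\em Remarks:}

4. The proof in \cite{PV} yields a pathwise fact as well: if
$g(y,y)\leq K$ for all $y$, then $\sum_{y\in\Ran}q(y)=\infty$ almost
surely on the event $I=\{\sum_n q(X_n)=\infty\}$. The present proof
gives this too. The event $I$ depends only on the path and is
invariant under time shifts. So (\ref{escape})--(\ref{iterate}) remain
valid with $V\cap I$ in place of $V$ and with
$u_I(x)=\P_x(I,\ \Ran\cap T=\emptyset)$ in place of $u(x)$. Using
$u_I(X_n)\leq\P_x(I\mid X_0,\ldots,X_n)$ in~(\ref{iterate}) and letting
$n\to\infty$, we get
$$\E_x\Bigl[\one_I\prod_{y\in\Ran}(1-q(y))\Bigr]=u_I(x)
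\leq\E_x\Bigl[\one_I\prod_{i\geq0}\bigl(1-q(X_i)/K\bigr)\Bigr]=0.$$

5. The factor $e$ in~(\ref{sandwich}) cannot be increased. Suppose
that $e(x)>0$, that $q(x)=t$, and that $q$ vanishes elsewhere. Then
$\pi_q(x)=t$, while for fixed $c>0$,
$$\ptil_{cq}(x)=\frac{ct}{e(x)+ct(1-e(x))}\sim\frac{c}{e(x)}\,t
\qquad\mbox{as }t\to0.$$

\medskip
\noindent{\sc Proof of Theorem}~\ref{th2}:
Put $w=1-\ptil_q$, so that $A=\{x:w(x)<w(x_0)\}$. Suppose that the
hitting time $\sigma$ of $A$ were almost surely finite. A chain that
is never caught is not caught from time $\sigma$ on, so we would have
$w(x_0)\leq\E_{x_0}w(X_\sigma)<w(x_0)$. Thus $A$ is transient for
$x_0$.

Next, for $n\geq0$ and $x\in\St$, consider the event that the last
encounter with a trap occurs at time $n$ and site $x$:
$$\{X_n=x,\ x\in T_n,\ X_m\notin T_m\mbox{ for all }m>n\}.$$
Its probability is $\P_{x_0}(X_n=x)\,q(x)\,\E_x w(X_1)$, and
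$\E_x w(X_1)\geq w(x)$. These events are disjoint, and the chain is
caught on each of them. Summing over $n$ and $x$ gives
$$\ptil_q(x_0)\geq\sum_{x}g(x_0,x)q(x)w(x)
\geq w(x_0)\sum_{x\notin A}g(x_0,x)q(x),$$
as required. \Cox

\section{Chains with unbounded Greens function}

The last two assertions of Theorem~\ref{th1} can fail when $g(x,x)$ is
unbounded \cite[Example~2]{PV}. The lower bound in~(\ref{sandwich})
shows how to repair them: the annealed density should be divided by
$g(x,x)$.

\begin{thm}\label{th3}
Suppose that $g(x,x)<\infty$ for every $x$. For each $x_0$, the
following are equivalent:
\begin{itemize}
\item[(i)] $\pi_q(x_0)<1$;
\item[(ii)] $\ptil_{eq}(x_0)<1$;
\item[(iii)] there is a set $A$, transient for $x_0$, with
$\sum_{x\notin A}\P_{x_0}(x\in\Ran)\,q(x)<\infty$.
\end{itemize}
\end{thm}

\noindent{\sc Proof:} By~(\ref{sandwich}), (i) implies (ii). The strong
Markov property gives $g(x_0,x)e(x)=\P_{x_0}(x\in\Ran)$, so
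Theorem~\ref{th2}, applied to $eq$, shows that (ii) implies (iii).
Under (iii), the sum $\sum_{y\in\Ran\setminus A}q(y)$ has finite mean
and so is almost surely finite. The first product in~(\ref{products})
is therefore positive almost surely on $\{\Ran\cap A=\emptyset\}$.
This event has positive probability, so (i) holds. \Cox

\medskip
\noindent{\em Remarks:}

6. In Example~2 of \cite{PV}, the chain lives on $\{2,3,\ldots\}$,
moves from $n$ to $n+1$ with probability $1/n$, and otherwise stays
put. The quenched field is trapping when $\sum q(n)=\infty$, and the
annealed field when $\sum n\,q(n)=\infty$. Since $e(n)=1/n$, this is
exactly the discrepancy described by Theorem~\ref{th3}.

7. The assumption $g(x,x)<\infty$ cannot be dropped. For simple random
walk on $\Z$ with $q\equiv1/2$, we have $\pi_q\equiv1$, whereas
$eq\equiv0$.

\end{document}
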